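\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\title[Real powers of finite-rank kernels]
{Uniform discreteness for real powers of finite-rank kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a real symmetric matrix of rank at most $r$, of any size and
signature, and let $0<\alpha\le A$. If the entrywise power $|G|^\alpha$ is
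positive semidefinite, we prove that its rank is bounded in terms of $r$ and
$A$ alone. So is the number of its pairwise independent rows, unless $\alpha$
is a fraction with denominator less than $r$. Each of these exceptions occurs.
It follows that, for every polynomial $P$ and every real $\alpha>0$, the
spherical energy with potential $|P(t)|^\alpha$ has a discrete minimizer on
every compact constraint set, of size bounded in terms of the dimension,
$\deg P$, and $\lceil\alpha\rceil$. For nonconstant $P$, \emph{every} minimizer
obeys such a bound if $\alpha$ is irrational or if $P^\alpha$ has two finite
branch points. This extends theorems of Park, which require a rational exponent
and whose bounds grow with its numerator. We also prove the $p$-frame
discreteness conjecture for $p\le3$ in all dimensions, and for all noninteger
$p$ on $S^2$. Our constants are not explicit, and we do not prove the full
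conjecture.
\end{abstract}
\maketitle

\section{Introduction: support bounds for real exponents}

For a continuous real symmetric kernel $K$ on a nonempty compact metric space
$Y$, consider the energy
\[
I_K(\mu)=\iint K(x,y)\,d\mu(x)\,d\mu(y).
\]
A \emph{minimizer} is a Borel probability measure on $Y$ of least energy. The
rank of a kernel is the supremum of the ranks of its finite matrices. Products,
powers, and other functions of kernels and matrices are taken entrywise.

The main example is $K(x,y)=|P(x\cdot y)|^\alpha$ on a compact set
$Y\subset S^{d-1}$, where $d\ge2$ and $P\in\R[t]$ has degree $k\ge1$. Write
$e_\zeta$ for the multiplicity of a complex root $\zeta$ of $P$. For a reduced
fraction $\alpha=a/b$, Park \cite[Corollaries 1.1 and 1.2]{Park} proved two
results. First, some minimizer has at most
\[
L=\binom{d+2ak-1}{2ak}+\binom{d+2ak-2}{2ak-1}
\]
atoms. Second, every minimizer has at most $(2\max\{2b,2ak\}-1)^{d+L}$ support
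points, provided that $P(1)\ne0$ and some root satisfies
\begin{equation}\label{eq:park}
\frac{b}{\gcd(b,e_\zeta)}\ge
\begin{cases}d,&\zeta=0,\\ d+1,&\zeta\ne0.\end{cases}
\end{equation}
Both bounds tend to infinity along any sequence of distinct fractions with a
positive limit, so they give nothing at irrational exponents. We show that
neither rationality nor the size of the numerator matters.

The exponents that need separate treatment in rank $r$ form the discrete set
\[
\E_r=\{a/b:\ a,b\in\Z,\ a\ge1,\ 1\le b\le r-1\}.
\]

\begin{theorem}[Uniform rank theorem]\label{thm:main}
For every integer $r\ge1$ and every $A>0$ there is a positive integer $N(r,A)$
with the following property. Let $G$ be a real symmetric matrix of rank at most
$r$, let $0<\alpha\le A$, and suppose that $K=|G|^\alpha$ is positive
semidefinite. Then:
\begin{enumerate}
\item $\rank K\le N(r,A)$;
\item if $\alpha\notin\E_r$, then $K$ has at most $N(r,A)$ pairwise linearly
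independent rows.
\end{enumerate}
For each $\alpha\in\E_r$, no bound of the form \textup{(2)} holds.
\end{theorem}

We describe the applications first. The proof occupies
Sections~\ref{sec:disc}--\ref{sec:proof}.

\subsection{First consequence: an atom budget for every real exponent}

\begin{corollary}[Powers of finite-rank kernels]\label{cor:exist}
Let $G$ be a continuous real symmetric kernel of rank at most $r$ on $Y$, and
let $K=|G|^\alpha$ with $0<\alpha\le A$.
\begin{enumerate}
\item The support of every minimizer carries a minimizer with at most
$N(r,A)+1$ atoms.
\item If $\alpha\notin\E_r$ and $G(x,y)^2\ne|G(x,x)G(y,y)|$ for all $x\ne y$,
then every minimizer has at most $N(r,A)$ support points.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:support}, $K$ is positive semidefinite on a minimizing
support. Theorem~\ref{thm:main}(1) bounds its rank there, and the same lemma
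gives the replacement. Under the hypothesis of (2), distinct points have
independent rows, so Theorem~\ref{thm:main}(2) applies to each finite subset of
the support.
\end{proof}

The kernel $P(x\cdot y)$ has rank at most $\binom{d+k}{d}$. Hence
$|P(t)|^\alpha$ always has a discrete minimizer whose size is bounded in terms
of $d$, $k$, and $A$. The corollary needs neither a sphere nor positivity of
$G$. It also covers $|\operatorname{tr}(U^*V)|^\alpha$ on compact sets of
unitary matrices, and $|q(x,y)|^\alpha$ on compact subsets of $\R^d$ for every
real polynomial with $q(x,y)=q(y,x)$.

\subsection{Stronger consequence: all minimizers, without large denominators}

Call a complex root $\zeta$ of $P$ a \emph{branch point} if
$e_\zeta\alpha\notin\Z$.

\begin{corollary}[Uniform bound on the sphere]\label{cor:all}
There is a number $M(d,k,A)$ with the following property. Let $P\in\R[t]$ have
degree $k\ge1$, let $0<\alpha\le A$, and assume one of these conditions:
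\begin{enumerate}
\item[(a)] $\alpha$ is irrational;
\item[(b)] there are at least two distinct branch points;
\item[(c)] $\alpha=a/b$ is reduced and some root satisfies \eqref{eq:park}.
\end{enumerate}
Then every minimizer for $|P(x\cdot y)|^\alpha$, on every compact
$Y\subset S^{d-1}$, has at most $M(d,k,A)$ support points. The same holds for
$|P(x\cdot y)|^\alpha-Q(x,y)$ if $Q$ is a continuous positive-semidefinite
kernel and the minimal energy is nonnegative.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:support} makes $|P(x\cdot y)|^\alpha-Q$ positive semidefinite on
a minimizing support. Add $Q$ and apply Theorem~\ref{thm:sphere}.
\end{proof}

Condition (b) does not involve the dimension, and it holds as soon as one
branch point is nonreal. For instance, all minimizers for
\[
(1+t^2)^\alpha-\varepsilon t^{2j},\qquad 0\le\varepsilon\le1,
\]
are finitely supported for \emph{every} noninteger $\alpha>0$ and every $d$. In
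\cite{Park} this family requires a rational exponent with denominator at least
$d+1$. The new range is optimal, since surface measure is a minimizer when
$\alpha$ is an integer and $\varepsilon=0$.

\subsection{New cases of the $p$-frame conjecture}

Bilyk, Glazyrin, Matzke, Park, and Vlasiuk \cite[Conjecture 1.1]{BGMPV21}
conjectured that all minimizers for $|x\cdot y|^p$ on the whole sphere are
finitely supported unless $p$ is an even integer. Park's theorem covers
rational $p$ with denominator at least $d$, and Corollary~\ref{cor:all} covers
irrational $p$. Variations away from the support give more.

\begin{theorem}\label{thm:frame}
Every minimizer for $|x\cdot y|^p$ on $S^{d-1}$ is finitely supported if
\begin{enumerate}
\item $0<p\le3$ and $p\ne2$; or
\item $p>0$ is not an integer and $p\notin\E_{d-1}$.
\end{enumerate}
In particular, the conjecture holds on $S^2$ for every noninteger $p$.
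\end{theorem}

\subsection{Three steps and the role of positivity}

The proof of Theorem~\ref{thm:main} starts from a sequence of larger and larger
counterexamples.
\begin{enumerate}
\item \emph{A limit disc.} The counterexamples give finite sets collapsing to a
point of $\C^{r-1}$. Their spans in a Hardy space capture, in the limit, a
holomorphic disc. The limiting power is positive semidefinite on that disc.
\item \emph{Escape to infinity.} The disc need not be algebraic. Positivity
nevertheless propagates by steps of definite size, until the power is forced to
be holomorphic across a zero of its base.
\item \emph{The logarithmic limit.} At an exceptional limiting exponent this is
no contradiction. We then differentiate in the exponent. The result is a
logarithmic kernel with finitely many negative squares, which the same
propagation rules out.
\end{enumerate}
The third step is what makes the bound uniform near $\E_r$.

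\subsection{Earlier work and what is borrowed}

The closest work is \cite{Park}, which credits the $p$-frame versions of its
finite-rank results to an earlier manuscript. From \cite{Park} we take the two
lemmas of Section~\ref{sec:facts}, the algebraic enlargement in
Lemma~\ref{lem:envelope}, and the use of a Wronskian to bound the order of a
zero. Its results for irrational powers assume either finite rank of the power
or accumulation along a Nash arc. The empty-interior theorem for $p$-frame
minimizers is in \cite{BGMPV21}. Exact minimizers are known for $p<2$ \cite{EO}
and in cases governed by tight designs \cite{BGMPV22}.

Positivity of fractional entrywise powers was studied by FitzGerald and Horn
\cite{FH}. When $G$ is positive semidefinite of rank two with positive entries,
Jain \cite[Theorem 2]{Jain} computed the inertia of $G^\alpha$. Her result gives
Theorem~\ref{thm:main} for those matrices, with the bound $\alpha+2$.
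Continuation of positive kernels goes back to Calabi \cite{Calabi}, who proved
Proposition~\ref{prop:obstruction}(1) for a line. Related rigidity theorems for
multiples of Fubini--Study metrics appear in \cite{CDY,HY}. We use standard
facts on reproducing kernels \cite{Aronszajn} and analytic sets \cite{Chirka}.

\section{Two known facts about supports and ranks}\label{sec:facts}

Write $U_\mu(x)=\int K(x,y)\,d\mu(y)$.

\begin{lemma}[Positivity and replacement]\label{lem:support}
Let $\mu$ be a minimizer with support $S$ and energy $E\ge0$. Then
$U_\mu\ge E$ on $Y$, with equality on $S$, and $K$ is positive semidefinite on
$S$. If $K$ has finite rank $R$ on $S$, there is a minimizer $\nu$ with at most
$R+1$ atoms, all in $S$, such that $U_\nu=E$ on the whole of $S$.
\end{lemma}

\begin{proof}
The assertions about $\mu$ are \cite[Lemma 2.1]{Park}; see also \cite{BGMPV21}.
In the finite-rank case write $K(x,y)=h(x)\cdot h(y)$ with $h:S\to\R^R$
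continuous. By Carath\'eodory's theorem, $\bar h=\int h\,d\mu$ is also the mean
of $h$ under a probability $\nu$ with at most $R+1$ atoms in $S$. Both measures
have energy $|\bar h|^2$, and both have potential $h(x)\cdot\bar h$ on $S$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.2]{Park}}]\label{lem:schur}
If $K$ is positive semidefinite and $j\ge1$ is an integer, then $K^j$ is
positive semidefinite and $\rank K\le\rank K^j$.
\end{lemma}

Indeed, $K^j$ is the Gram kernel of the $j$th tensor powers, and tensor powers
of independent vectors are independent.

\section{A limit disc for large finite sets}\label{sec:disc}

Inner products are linear in the first variable. An \emph{analytic kernel} is a
Hermitian kernel $F(z,w)$ that is holomorphic in $z$ and antiholomorphic in
$w$. It has \emph{at most $\kappa$ negative squares} on a set if each of its
finite matrices on that set has at most $\kappa$ negative eigenvalues. Positive
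semidefiniteness is the case $\kappa=0$.

Let $\Delta=\{z\in\C^m:\max_i|z_i|<\rho\}$, and define a holomorphic map
\[
\ee:\Delta\to\ell^2,\qquad
\ee(z)=\bigl((z/\rho)^{\mathbf j}\bigr)_{\mathbf j\in\Z_{\ge0}^m}.
\]
For $T\subset\Delta$, let $\mathcal M(T)$ be the closed span of $\ee(T)$. By
Cauchy's estimates, a bounded antiholomorphic function on $2\Delta$ has the
form $\langle v,\ee(z)\rangle$ on $\Delta$, with $v\in\ell^2$. Likewise, a
bounded analytic kernel on $2\Delta\times2\Delta$ satisfies
\begin{equation}\label{eq:operator}
F(z,w)=\langle\mathsf F\ee(z),\ee(w)\rangle\quad(z,w\in\Delta),
\qquad \|\mathsf F\|\le(4/3)^m\sup|F|,
\end{equation}
for a self-adjoint operator $\mathsf F$ depending linearly on $F$. We use the
same notation for translates of $\Delta$. The unit disc is $\D$.

\begin{lemma}[Limit disc]\label{lem:disc}
Let $T_n\subset\Delta$ be finite sets with $|T_n|\to\infty$ and
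$\max_{z\in T_n}|z|\to0$. There is a nonconstant holomorphic map
$u:\D\to\Delta$ with $u(0)=0$ and the following property. If bounded analytic
kernels $F_n$ converge uniformly to $F$ on $2\Delta\times2\Delta$, and $F_n$
has at most $\kappa$ negative squares on $T_n$, then $F$ has at most $\kappa$
negative squares on $u(\D)$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the orthogonal projection onto $\mathcal M(T_n)^\perp$. Pass to
a subsequence along which $\Pi_n\to\Pi$ in the weak operator topology. The
coordinates $f_n^{\mathbf j}(z)$ of $\Pi_n\ee(z)$ are holomorphic, are locally
uniformly bounded, and vanish on $T_n$. They converge pointwise, hence locally
uniformly, to the coordinates $f^{\mathbf j}(z)$ of $\Pi\ee(z)$. Thus
\[
Z=\{z\in\Delta:\Pi\ee(z)=0\}
\]
is an analytic set containing $0$.

Suppose that $0$ is isolated in $Z$. Then $m$ finite linear combinations of the
$f^{\mathbf j}$ form a map $f:\Delta\to\C^m$ with an isolated zero at $0$. To
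find them, choose each combination so that it does not vanish identically on
any positive-dimensional component of the germ cut out by the earlier ones. Let
$f_n$ consist of the same combinations of the $f_n^{\mathbf j}$. On a small
sphere about $0$ we have $|f_n-f|<|f|$ for large $n$. By Rouch\'e's theorem in
$\C^m$, the number of zeros of $f_n$ inside that sphere is at most the
multiplicity of $f$ at $0$. This contradicts $|T_n|\to\infty$.

So $Z$ has positive dimension at $0$ and contains a germ of a curve. A Puiseux
parametrization of that germ gives $u$. For $z\in Z$,
\[
\operatorname{dist}\bigl(\ee(z),\mathcal M(T_n)\bigr)^2
=\langle\Pi_n\ee(z),\ee(z)\rangle\longrightarrow0.
\]
Given $z_1,\dots,z_l\in Z$, choose $v_{n,i}\in\mathcal M(T_n)$ with
$v_{n,i}\to\ee(z_i)$. The matrices $\langle\mathsf F_nv_{n,i},v_{n,j}\rangle$
have at most $\kappa$ negative eigenvalues. By \eqref{eq:operator} they
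converge to $F(z_i,z_j)$, which therefore has the same property.
\end{proof}

\section{A branching obstruction on holomorphic discs}\label{sec:branch}

Let $[z,w]$ be a Hermitian form on $\C^m$, of any signature, and put
\[
\Gamma(z,w)=1+[z,w].
\]
Throughout this section, $u:\D\to\C^m$ is holomorphic and
\begin{equation}\label{eq:standing}
u(0)=0,\qquad [u(s),u(t)]\not\equiv0,\qquad \re\Gamma(u(s),u(t))>0.
\end{equation}
Powers and logarithms are the principal ones on the right half-plane. Since
$\Gamma(u(0),z)=1$ for all $z\in\C^m$, such functions of $\Gamma(u(t),z)$ have
well-defined germs at $t=0$, however large $z$ is.

\subsection{Escape to infinity}

\begin{lemma}\label{lem:escape}
Let $\beta>0$, let $\phi_1,\dots,\phi_\kappa$ be polynomials on $\C^m$, and let
$\Phi$ be holomorphic on the right half-plane and real on the positive axis.
Suppose that both kernels
\[
F_1(z,w)=\Phi(\Gamma(z,w))+\sum_{l=1}^\kappa\phi_l(z)\overline{\phi_l(w)},
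\qquad F_2(z,w)=\Gamma(z,w)^\beta
\]
are positive semidefinite on $u(\D)$. Then there are arbitrarily large
$z\in\C^m$ for which the germ of $t\mapsto\Phi(\Gamma(u(t),z))$ at $0$ extends
holomorphically to $\D$.
\end{lemma}

\begin{proof}
For $i=1,2$, let $\mathcal H_i$ be the Hilbert space with reproducing kernel
$F_i(u(t),u(s))$. Its elements are holomorphic functions on $\D$, which we
identify with their germs at $0$. For $z\in\C^m$, let $k_z^i$ be the germ of
$t\mapsto F_i(u(t),z)$. Call a set $T\subset\C^m$ \emph{admissible} if
$\re\Gamma>0$ on $T\times T$ and
\[
k_z^i\in\mathcal H_i,\qquad \langle k_w^i,k_z^i\rangle=F_i(z,w)
\qquad(z,w\in T,\ i=1,2).
\]
Let $\Omega$ be the set of all nonisolated points of admissible sets. Since
$u(\D)$ is admissible, $0\in\Omega$. The polynomial terms of $k_z^1$ are
holomorphic on $\D$, so it suffices to prove that $\Omega$ is unbounded.

For $z\in\Omega$ we have $\langle k_z^2,k_0^2\rangle=k_z^2(0)=1$ and
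$\|k_0^2\|=1$. Therefore $\Gamma(z,z)^\beta=\|k_z^2\|^2\ge1$, and so
$\Gamma(z,z)\ge1$. Suppose that $\Omega$ is bounded. We can then fix one radius
$\rho$ for $\Delta$ such that
\[
\re\Gamma\ge\tfrac12\quad\text{on }(z_0+2\Delta)\times(z_0+2\Delta)
\quad\text{for every }z_0\in\Omega.
\]
Fix $z_0\in\Omega$ and an admissible set $T\subset z_0+\Delta$ having $z_0$ as
a nonisolated point. With $\ee$ now centered at $z_0$, put
\[
\widehat T=\{z\in z_0+\Delta:\ee(z)\in\mathcal M(T)\}.
\]
This is an analytic subset of $z_0+\Delta$ containing $T$. We claim that it is
admissible.

Fix $i$. By admissibility of $T$ and \eqref{eq:operator}, the assignment
$\ee(z)\mapsto k_z^i$ for $z\in T$ extends to a bounded antilinear map
$\Lambda:\mathcal M(T)\to\mathcal H_i$ with
\begin{equation}\label{eq:lambda}
\langle\Lambda v',\Lambda v\rangle=\langle\mathsf F_iv,v'\rangle.
\end{equation}
Let $\D'$ be a disc about $0$ so small that $\re\Gamma(u(t),z)\ge\frac12$ for
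$t\in\D'$ and $z\in z_0+2\Delta$. For $t\in\D'$ there is $v_t\in\ell^2$ with
$F_i(u(t),z)=\langle v_t,\ee(z)\rangle$ on $z_0+\Delta$. The two continuous
antilinear functionals
\[
v\mapsto(\Lambda v)(t),\qquad v\mapsto\langle v_t,v\rangle
\]
agree on $\ee(T)$, by the identity theorem on $\D'$. Hence they agree on
$\mathcal M(T)$. For $z\in\widehat T$, this says that $\Lambda\ee(z)$ has germ
$k_z^i$. Together with \eqref{eq:lambda}, it proves the claim.

Since $z_0$ is not isolated in $\widehat T$, it lies on an irreducible
component $X$ of positive dimension, and $X\subset\Omega$. Apply the maximum
principle on $X$ to $\exp\langle z-z_0,z_0\rangle$, in the Euclidean ball of
radius $\rho/2$ about $z_0$. We obtain $z_1\in X$ with $|z_1-z_0|=\rho/2$ and
$\re\langle z_1-z_0,z_0\rangle\ge0$. Then
\[
|z_1|^2\ge|z_0|^2+\rho^2/4.
\]
As $\rho$ does not depend on $z_0$, the set $\Omega$ cannot be bounded.
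\end{proof}

\subsection{Powers and logarithms}

\begin{proposition}\label{prop:obstruction}
Assume \eqref{eq:standing}, and suppose that $\Gamma^\beta$ is positive
semidefinite on $u(\D)$ for some $\beta>0$. Then:
\begin{enumerate}
\item $\beta\in\E_{m+1}$;
\item for every integer $a\ge1$, each of the two kernels
$\pm\Gamma^a\log\Gamma$ has infinitely many negative squares on $u(\D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $\C^m$ by the span of $u(\D)$ modulo the radical of the restricted
form. This preserves $\Gamma(u(s),u(t))$ and does not increase $m$. We may thus
assume that the form is nondegenerate and that $u(\D)$ spans $\C^m$. The
functions $1,u_1,\dots,u_m$ are then independent. After shrinking and rescaling
the disc, their Wronskian has no zero in $\D\setminus\{0\}$.

Put $g_z(t)=\Gamma(u(t),z)$. For all sufficiently large $z$, this function has
a zero in $\D$. Indeed, if $|z_n|\to\infty$ and $z_n/|z_n|\to\omega$, then
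$g_{z_n}/|z_n|$ converges locally uniformly to $[u(t),\omega]$. The limit
vanishes at $0$ but not identically, so Hurwitz's theorem applies. A zero $t_0$
of $g_z$ differs from $0$, because $g_z(0)=1$. By the Wronskian condition, its
order $\ell$ satisfies $1\le\ell\le m$.

(1) Apply Lemma~\ref{lem:escape} with $\Phi(x)=x^\beta$ and $\kappa=0$. For
some large $z$, the germ of $g_z^\beta$ extends to a holomorphic function $f$
on $\D$. The identity $f'/f=\beta g_z'/g_z$ holds throughout $\D$. Residues at
$t_0$ give $\beta\ell\in\Z$.

(2) Let $\Phi(x)=\pm x^a\log x$, and suppose that $\Phi(\Gamma)$ has finitely
many negative squares on $u(\D)$. Expand
\[
\Phi(\Gamma(u(s),u(t)))=\sum_{i,j\ge0}c_{ij}s^i\bar t^{\,j}\qquad(s,t\in\D).
\]
Taylor coefficients are limits of divided differences. Hence the Hermitian form
$(\xi,\eta)=\sum c_{ij}\xi_i\bar\eta_j$ on finitely supported sequences has a
finite negative index $\kappa$. Choose $\lambda^1,\dots,\lambda^\kappa$ with
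Gram matrix $-I$. The form is nonnegative on their orthogonal complement, so
\begin{equation}\label{eq:corrected}
(\xi,\xi)+\sum_{l=1}^\kappa|(\xi,\lambda^l)|^2\ge0\qquad\text{for all }\xi.
\end{equation}
Let $q_j(z)$ be the coefficient of $\bar t^{\,j}$ in $\Phi(1+[z,u(t)])$. Since
$u(0)=0$, it is a \emph{polynomial} in $z$, of degree at most $j$. Put
$\phi_l=\sum_j\overline{\lambda^l_j}\,q_j$, and form the kernel $F_1$ of
Lemma~\ref{lem:escape}. Inequality \eqref{eq:corrected} says that the Taylor
coefficient matrix of $F_1(u(s),u(t))$ is positive semidefinite. Thus $F_1$ is
positive semidefinite on $u(\D)$.

Lemma~\ref{lem:escape} now gives a large $z$ for which the germ of
$g_z^a\log g_z$ extends to a holomorphic function $f$ on $\D$. Then $f/g_z^a$
is a meromorphic primitive of $g_z'/g_z$. This is impossible, since $g_z'/g_z$
has residue $\ell\ne0$ at $t_0$.
\end{proof}

\section{Proof of the uniform rank theorem}\label{sec:proof}

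If $\alpha=a/b\in\E_r$ with $b<r$, then $a\le Ar$, and Lemma~\ref{lem:schur}
gives
\[
\rank K\le\rank K^{2b}=\rank G^{2a}\le\binom{2a+r-1}{r-1}.
\]
For the other exponents, (1) follows from (2). The final assertion of the
theorem is proved in Section~\ref{sec:sharp}. It remains to prove (2), and we
may assume $r\ge2$.

Suppose that (2) fails. Two rows of a Gram matrix are independent exactly when
the corresponding Gram vectors are. By restricting to such rows, we obtain
symmetric matrices $G=G^{(n)}$ of rank at most $r$, with sizes tending to
infinity, and exponents $\alpha_n\in(0,A]\setminus\E_r$, such that
$|G|^{\alpha_n}\succeq0$ and
\begin{equation}\label{eq:strict}
G_{ij}^2<|G_{ii}G_{jj}|\qquad(i\ne j).
\end{equation}
The rank bound, positivity, and \eqref{eq:strict} survive passage to principal
submatrices, positive diagonal congruence, and the change $G\mapsto-G$. We pass
to subsequences freely.

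\subsection*{Step 1: the exponents}
Assume $\alpha_n\to\alpha\in[0,A]$. We choose positive integer multiples
$\beta_n$ of $\alpha_n$, converging to some $\beta>0$, so that one of two cases
holds:
\begin{enumerate}
\item[(I)] $\beta\notin\E_r$;
\item[(II)] $\beta=a$ is an integer, and $\beta_n-a$ is nonzero with constant
sign.
\end{enumerate}
If $\alpha=0$, take $\beta_n=\lceil\sqrt2/\alpha_n\rceil\alpha_n\to\sqrt2$. If
$\alpha>0$ and $\alpha\notin\E_r$, take $\beta_n=\alpha_n$. If
$\alpha=a/b\in\E_r$, take $\beta_n=b\alpha_n$, which differs from $a$ because
$\alpha_n\notin\E_r$. In each case $|G|^{\beta_n}\succeq0$ by
Lemma~\ref{lem:schur}.

\subsection*{Step 2: a large cluster}
Normalize so that $|G_{ii}|=1$. By \eqref{eq:strict}, the rows lie in the unit
ball, for the maximum norm, of a space of dimension at most $r$. That ball is
covered by at most $(3/\varepsilon)^r$ balls of radius $\varepsilon\le1$. Let
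$\varepsilon\to0$ slowly with $n$, and keep only the indices whose rows lie in
a most populated ball. The sizes still tend to infinity. Call one of the
remaining indices $0$. By symmetry, all remaining entries are within
$4\varepsilon$ of $G_{00}=\pm1$.

Change the sign of $G$ if necessary, and replace $G_{ij}$ by
$G_{ij}/(G_{i0}G_{0j})$. Now
\[
G_{i0}=1\quad\text{for all }i,\qquad \max_{i,j}|G_{ij}-1|\to0.
\]
Let $\mathbf1$ be the all-ones matrix. Schur complements at the index $0$ give
\[
\rank(G-\mathbf1)\le m:=r-1,\qquad B:=G^{\beta_n}-\mathbf1\succeq0.
\]

\subsection*{Step 3: coordinates}
Because $G-\mathbf1$ may be indefinite, an arbitrary factorization could
produce a limit disc on which the form vanishes. We use $B$ to prevent this.
Choose $c\ge1$ with $c\ge1/\beta_n$ for all $n$, and put
$\Psi(x)=cx/(1-cx)$. For large $n$,
\[
G-\mathbf1=\sum_{j\ge1}\binom{1/\beta_n}{j}B^j,\qquad
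\left|\binom{1/\beta_n}{j}\right|\le c^j.
\]
Every $B^j$ is positive semidefinite, so
$-\Psi(B)\preceq G-\mathbf1\preceq\Psi(B)$.

Write $\Psi(B)$ as the Gram matrix of vectors $v_i$ spanning a Euclidean space.
The last inequalities give a self-adjoint contraction $H$ of that space with
$G_{ij}-1=\langle Hv_i,v_j\rangle$. Its rank is at most $m$. Let $\omega_l$ be
orthonormal eigenvectors for its nonzero eigenvalues $\theta_l$. Define
$z_i\in\R^m$ to have coordinates $|\theta_l|^{1/2}\langle v_i,\omega_l\rangle$,
padded with zeros. Then
\begin{equation}\label{eq:coordinates}
G_{ij}=\Gamma(z_i,z_j),\qquad
\bigl(\Psi(B_{ij})-\langle z_i,z_j\rangle\bigr)_{i,j}\succeq0.
\end{equation}
Here $\Gamma=1+[\cdot,\cdot]$ for a diagonal Hermitian form with entries
$\pm1$, which we may take to be independent of $n$. The $z_i$ are distinct by
\eqref{eq:strict}, and $\max_i|z_i|\to0$ by \eqref{eq:coordinates}. Let $T_n$
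be the set of these points.

\subsection*{Step 4: the limit}
Choose $\Delta$ so small that $|\Gamma-1|\le\frac12$ and
$c|\Gamma^{\beta_n}-1|\le\frac12$ on $2\Delta\times2\Delta$, for all $n$. Let
$u$ be the disc that Lemma~\ref{lem:disc} associates with $(T_n)$. Both kernels
\[
\Gamma(z,w)^\beta,\qquad \Psi(\Gamma(z,w)^\beta-1)-\langle z,w\rangle
\]
are positive semidefinite on $u(\D)$. The diagonal of the second shows that
$[u(s),u(s)]\ne0$ whenever $u(s)\ne0$. So \eqref{eq:standing} holds, and
Proposition~\ref{prop:obstruction}(1) excludes case (I).

In case (II), consider
\[
F_n=\frac{\Gamma^{\beta_n}-\Gamma^a}{|\beta_n-a|}.
\]
On $T_n$, the kernel $\Gamma^{\beta_n}$ is positive semidefinite and
$\Gamma^a$ has rank at most $r^a$. Hence $F_n$ has at most $r^a$ negative
squares there. These kernels converge uniformly on $2\Delta\times2\Delta$ to
one of $\pm\Gamma^a\log\Gamma$. By Lemma~\ref{lem:disc}, the limit has at most
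$r^a$ negative squares on $u(\D)$. This contradicts
Proposition~\ref{prop:obstruction}(2) and completes the proof. \qed

\section{Polynomial powers on the sphere}\label{sec:sphere}

For given $d$, $k$, and $A$, Theorem~\ref{thm:main}(2) leaves out finitely many
rational exponents. For those we use the following dichotomy, extracted from
the proof of \cite[Theorem 6.3]{Park}. The dot product is extended bilinearly
to complex vectors.

\begin{lemma}[Park's algebraic enlargement]\label{lem:envelope}
Let $\alpha=a/b$ and $P(1)\ne0$. Suppose that $|P(x\cdot y)|^\alpha$ is
positive semidefinite on $S\subset S^{d-1}$. Then it equals $h(x)\cdot h(y)$
for a map $h:S\to\R^R$, where $R=\binom{d+2ak}{d}$, and one of the following
holds.
\begin{enumerate}
\item $|S|$ is at most a constant depending only on $d,k,a,b$.
\item There are meromorphic maps $x:C\to\C^d$ and $g:C\to\C^R$ on a compact
connected Riemann surface $C$. They are real on an analytic arc of $C$, the map
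$x$ is nonconstant, $x\cdot x=1$, and
\begin{align}
(g(s)\cdot g(t))^{2b}&=P(x(s)\cdot x(t))^{2a},\label{eq:pair}\\
(g(s)\cdot h(y))^{2b}&=P(x(s)\cdot y)^{2a}\qquad(y\in S).\label{eq:mixed}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:schur} gives $h$. Let $Z\subset\R^{d+R}$ be the common zero set
of the polynomials of degree at most $\max\{2b,2ak\}$ that vanish on the graph
of $h$. We have $|y|=1$ for $(y,v)\in Z$. The identity
$(v\cdot v')^{2b}=P(y\cdot y')^{2a}$ extends from the graph to $Z\times Z$, one
variable at a time. By the equality case of Cauchy--Schwarz, at most two points
of $Z$ lie over each $y$.

If $Z$ is finite, Milnor's theorem \cite{Milnor} bounds its cardinality in
terms of the degree and the number of variables. If $Z$ is infinite, it
contains a nonconstant Nash arc \cite[Proposition 8.1.13]{BCR}, whose
projection to $\R^d$ is nonconstant. Take for $C$ the normalization of the
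complex projective Zariski closure of that arc.
\end{proof}

In case (2), let $V\subset\C^d$ be the span of the values of $x$. It is spanned
by real vectors, so the dot product is nondegenerate on $V$. Consequently
\begin{equation}\label{eq:generic}
v\cdot x(t)\not\equiv0\qquad\text{for every }v\in V\setminus\{0\}.
\end{equation}

\begin{lemma}[At most one branch point]\label{lem:one}
In case \textup{(2)} of Lemma~\ref{lem:envelope}, there is at most one branch
point.
\end{lemma}

\begin{proof}
Put $X(s,t)=x(s)\cdot x(t)$. Let $D$ be the least effective divisor bounding
the poles of all coordinates of $x$, and let $n=\deg D\ge1$. Apply
\eqref{eq:generic} to the leading Laurent coefficient of $x$ at each pole. It
shows that $X(\cdot,t_0)$ has polar divisor exactly $D$ for generic $t_0$. Fix
such a $t_0$ with $x'(t_0)\ne0$. The function
\[
\psi(s)=\partial_tX(s,t_0)=x(s)\cdot x'(t_0)
\]
is not identically zero, by \eqref{eq:generic}. Its poles are bounded by $D$,
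so it has at most $n$ zeros, counted with multiplicity.

Let $\zeta$ be a branch point, and suppose $X(s_0,t_0)=\zeta$. The ring of
holomorphic germs at $(s_0,t_0)$ is a unique factorization domain. If an
irreducible germ divides $X-\zeta$ exactly $\ell\ge1$ times, then
\eqref{eq:pair} gives $\ell e_\zeta\alpha\in\Z$, so $\ell\ge2$. The same germ
divides $\partial_tX$ at least $\ell-1\ge\ell/2$ times. Hence $X-\zeta$ divides
$(\partial_tX)^2$, and
\[
\ord_{s_0}\psi\ge\tfrac12\ord_{s_0}\bigl(X(\cdot,t_0)-\zeta\bigr).
\]
Since $X(\cdot,t_0)-\zeta$ has $n$ zeros, each branch point accounts for at
least $n/2$ zeros of $\psi$. Moreover $\psi(t_0)=0$, because $x\cdot x=1$. This
is a further zero, as $X(t_0,t_0)=1$ is not a root of $P$. Two branch points
would therefore give at least $n+1$ zeros.
\end{proof}

\begin{theorem}[Positive sets on the sphere]\label{thm:sphere}
Under any of the conditions \textup{(a)--(c)} of Corollary~\ref{cor:all}, every
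set $S\subset S^{d-1}$ on which $|P(x\cdot y)|^\alpha$ is positive semidefinite
has at most $M(d,k,A)$ points.
\end{theorem}

\begin{proof}
First consider a set on which $P(x\cdot y)^2=P(1)^2$ identically. Inner
products of distinct points take fewer than $2k$ values. Choose a polynomial
$q$ of degree at most $2k$ that vanishes at these values and has $q(1)=1$. Then
$q(x\cdot y)$ is the identity kernel on the set, which therefore has at most
$\binom{d+2k}{d}$ points. This is the usual argument for few-distance sets
\cite{DGS}.

If $P(1)=0$, positivity forces $P(x\cdot y)=0$ on $S\times S$, and the
preceding bound applies. So let $P(1)\ne0$, and put $r=\binom{d+k}{d}$. Group
together the points of $S$ whose Gram vectors are proportional. Within a group,
$P(x\cdot y)^2=P(1)^2$. If $\alpha\notin\E_r$, Theorem~\ref{thm:main}(2) allows
at most $N(r,A)$ groups, and so
\[
|S|\le\binom{d+2k}{d}N(r,A).
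\]
There remain the finitely many exponents in $\E_r\cap(0,A]$. For each of them,
$|S|$ is bounded in terms of $d,k,a,b$. Under (b) this follows from
Lemmas~\ref{lem:envelope} and~\ref{lem:one}. Under (c) it is
\cite[Theorem 6.3]{Park}, which proves the bound quoted before \eqref{eq:park}
for every set on which the kernel is positive semidefinite. Take the largest of
these bounds.
\end{proof}

\section{The $p$-frame energy on the whole sphere}

We prove Theorem~\ref{thm:frame}. Let $\mu$ be a minimizer with energy $E>0$,
and suppose that its support $S$ is infinite.

\subsection{Exponents up to three}

The case $p<2$ is known \cite{EO}. There $|t|^p\ge t^2$ on $[-1,1]$, the energy
for $t^2$ is at least $1/d$, and an orthonormal basis attains $1/d$ for both
potentials. Hence $|x\cdot y|\in\{0,1\}$ on $S\times S$, and $|S|\le2d$.

Let $2<p\le3$. Theorem~\ref{thm:main} and Lemma~\ref{lem:support} give a
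finitely supported minimizer $\nu=\sum_jw_j\delta_{y_j}$ with $U_\nu=E$ on $S$.
Also $U_\nu\ge E$ on the sphere. Infinitely many $x\in S$ share one sign vector
$(\operatorname{sgn}x\cdot y_j)_j$, with entries in $\{-1,0,1\}$. Two of them
can be written as $(v\pm\tau v')/\sqrt{1+\tau^2}$, where $v,v'$ are orthonormal
and $\tau>0$ is as small as we please. By homogeneity,
\[
W(s)=\sum_jw_j|y_j\cdot(v+sv')|^p-E(1+s^2)^{p/2}
\]
is nonnegative on $\R$ and vanishes at $\pm\tau$.

Each affine function $y_j\cdot(v+sv')$ either vanishes identically or has no
zero in $[-\tau,\tau]$. Thus $W$ is smooth near that interval, and
$W'(\pm\tau)=0$. The remainder formula for Hermite interpolation gives
\[
W(0)=\frac{\tau^4}{24}W^{(4)}(\xi)\qquad\text{for some }|\xi|<\tau.
\]
Every term of the sum has nonpositive fourth derivative there, because
$p(p-1)(p-2)(p-3)\le0$. The fourth derivative of $(1+s^2)^{p/2}$ at $0$ is
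$3p(p-2)>0$. So $W(0)<0$ once $\tau$ is small in terms of $p$, a contradiction.

\subsection{The denominator $d-1$}

By Corollary~\ref{cor:all} and the previous subsection, only a reduced fraction
$p=a/b>3$ with $b=d-1\ge2$ remains. Case (2) of Lemma~\ref{lem:envelope} holds
with $P(t)=t$. We show that all of $S$ lies on a Veronese curve, and then vary
in a direction normal to that curve.

\emph{The curve has degree $b$.}
Let $\mathcal C$ be the image of $x$ in the projective space $\mathbb P(V)$,
whose dimension is $q\le b$. By \eqref{eq:generic}, the hyperplane $x(t)^\perp$
avoids any prescribed finite subset of $\mathcal C$ when $t$ is generic. Let it
avoid the singular points, the inflection points, the branch values of
$C\to\mathcal C$, and the images of the poles. By \eqref{eq:pair}, each of its
intersection multiplicities with $\mathcal C$ is then divisible by $b$. At a
smooth point that is not an inflection point, a hyperplane has multiplicity at
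most $q$, with equality only for the osculating hyperplane. Hence $q=b$, and
$x(t)^\perp$ osculates $\mathcal C$ at every intersection point.

The map from a point of $\mathcal C$ to its osculating hyperplane is birational
onto its image, by classical duality. Indeed, if $\eta(s)$ is the osculating
hyperplane at $x(s)$, then $\eta,\eta',\dots,\eta^{(q-1)}$ are generically
independent and annihilate $x(s)$, so the germ of the dual curve determines the
point. For generic $t$ there is therefore just one intersection point. So
$\mathcal C$ has degree $b$ in $\mathbb P^b$ and is a rational normal curve.

\emph{The curve is a standard Veronese curve.}
Since $\mathcal C$ contains a real arc, it has a parametrization
$\gamma(\sigma)$, $\sigma\in\C^2$, whose coordinates are a basis of the real
binary forms of degree $b$. The map $\tau\mapsto\gamma(\cdot)\cdot\gamma(\tau)$
embeds $\mathbb P^1$ in the projective space of binary forms. By the preceding
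paragraph, its image is the curve of $b$th powers of linear forms. Two
embeddings with the same image differ by a projectivity, so
\[
\gamma(\sigma)\cdot\gamma(\tau)=c\,B(\sigma,\tau)^b
\]
for a bilinear form $B$ and a constant $c$. By unique factorization, $B$ can be
taken real, and it is symmetric or antisymmetric. As $B(\sigma,\sigma)\ne0$ for
real $\sigma\ne0$, it is symmetric and definite. After a real change of
parameter, $\gamma(\sigma)\cdot\gamma(\tau)=(\sigma\cdot\tau)^b$. We may thus
identify $\R^d$ isometrically with $\operatorname{Sym}^b\R^2$, so that
$\gamma(\sigma)=\sigma^{\otimes b}$.

\emph{The curve contains the support.}
A short piece of the real arc has the form $x=\pm v^{\otimes b}$, with $v$ in
an arc of $S^1$. Use $v$ as the parameter. Then \eqref{eq:pair} and continuity
give $g(v)\cdot g(v')=(v\cdot v')^a$, so $g(v)$ depends linearly on
$v^{\otimes a}$. For $y\in S$, the function $g(v)\cdot h(y)$ is therefore a
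binary form $f_y$ of degree $a$. Now \eqref{eq:mixed} is an identity of forms,
\[
f_y(v)^{2b}=(v^{\otimes b}\cdot y)^{2a}.
\]
Since $\gcd(a,b)=1$, every linear factor of $v^{\otimes b}\cdot y$ has
multiplicity divisible by $b$. This form has degree $b$, so
$y=\pm w_y^{\otimes b}$ for some $w_y\in S^1$.

\emph{The variation.}
Fix $v\in S^1$ such that one of $\pm v^{\otimes b}$ lies in $S$, and let
$v_\perp$ be a unit vector orthogonal to $v$. The even $C^1$ function $U_\mu$
attains its minimum over the sphere at $v^{\otimes b}$. The symmetrization of
$v^{\otimes(b-2)}\otimes v_\perp^{\otimes2}$ is tangent to the sphere at that
point. Differentiating $U_\mu$ in this direction gives
\[
0=p\int|v\cdot w_y|^{a-2}(v_\perp\cdot w_y)^2\,d\mu(y).
\]
Hence $w_y\in\{\pm v,\pm v_\perp\}$ for all $y\in S$, and $S$ is finite. This
contradiction proves Theorem~\ref{thm:frame}. \qed

\section{Why the exceptions are needed}\label{sec:sharp}

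Both examples below use the fact that, for a positive-semidefinite kernel, a
probability with constant potential is a minimizer. They adapt the Veronese
example of \cite[Section 7.1]{Park}.

\subsection{Every exponent in $\E_r$ is exceptional}

Let $\alpha=a/b$ with $b\le r-1$. On $Y=[0,1]$, put
\[
\varphi(s)=\int_0^1(1+st)^a\,dt,\qquad
G(s,t)=\frac{(1+st)^b}{(\varphi(s)\varphi(t))^{1/\alpha}}.
\]
Then $G$ has rank $b+1\le r$, and $G(s,t)^2<G(s,s)G(t,t)$ for $s\ne t$. The
kernel $G^\alpha=(1+st)^a/(\varphi(s)\varphi(t))$ is positive semidefinite, and
its rows are pairwise independent. This proves the last assertion of
Theorem~\ref{thm:main}. Moreover, the probability proportional to
$\varphi(t)\,dt$ has constant potential and is a diffuse minimizer. So the set
of exponents in Corollary~\ref{cor:exist}(2) is also exact.

\subsection{One branch point is not enough}

For any fraction $p=a/b>0$, let
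$Y=\{v^{\otimes2b}:v\in S^1\}\subset S^{2b}$. On $Y$, the kernel
$|x\cdot y|^p$ equals $(v\cdot w)^{2a}$, and normalized arclength is a
minimizer. Thus ``two'' cannot be replaced by ``one'' in
Corollary~\ref{cor:all}(b).

\subsection{What remains open}

The proof of Theorem~\ref{thm:main} is a compactness argument and gives no
value for $N(r,A)$. For a particular fraction, the bounds of \cite{Park} keep
the advantage of being explicit. Integer powers of Gram matrices of generic
positive vectors show that
\[
N(r,A)\ge\binom{\lfloor A\rfloor+r-1}{r-1}.
\]
We do not know whether $N(r,A)$ can be taken of order $A^{r-1}$ for fixed $r$.

For $d\ge3$, our results leave the $p$-frame conjecture open for odd integers
$p\ge5$, and for fractions $p>3$ with reduced denominator between $2$ and
$d-2$. At those exponents the kernel is positive semidefinite on a Veronese
arc, so a proof must use more than positivity on the support.

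\end{document}
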